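\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\title{A Short Proof of a Genus Formula for Bipartite Kneser Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Metzger and Ulrigg showed that the bipartite Kneser graph $H(h,2)$ has a
vertex-transitive orientable quadrangulation whenever $h>3$ is a prime with
$h\equiv3\pmod 8$, so that
$$
\gamma(H(h,2))=1-\frac{h(h-1)}2+\frac{h(h-1)(h-2)(h-3)}{16}.
$$
Their proof is computer-assisted. We give a short proof that can be checked
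entirely by hand. The rotation is assembled from pieces that each consist of two
paths, so one choice of sign makes it a single cycle. The same proof covers all
prime powers $h>3$ with $h\equiv3\pmod8$, a case they left open.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The Kneser graph $K(n,k)$ records which $k$-subsets of an $n$-element set are
disjoint. It is named after Kneser's 1955 problem on its chromatic number
\cite{Kneser1955}, which Lov\'asz solved by topological methods
\cite{Lovasz1978}. Its bipartite double cover is the bipartite Kneser graph
$H(n,k)$. This graph has vertices $A_X$ and $B_X$ for each $k$-subset $X$, and
an edge $A_XB_Y$ whenever $X\cap Y=\emptyset$.

We are concerned with the orientable genus $\gamma$ of these graphs. For a
bipartite graph, the bound from Euler's formula is attained exactly by an
embedding in which all faces are quadrilaterals. After rounding up, that bound
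is the genus of the complete bipartite graphs, by work of Ringel
\cite{Ringel1965}, and of the graphs $H(n,1)$, by work of Mohar, Parsons and
Pisanski \cite{MoharParsonsPisanski1985}. For $k=2$, Metzger and Ulrigg
\cite{MU} recently proved the following theorem when $h$ is prime, and proposed
prime powers as a next case.

\begin{theorem}[Main theorem]\label{thm:main}
For every prime power $h>3$ with $h\equiv3\pmod8$, the graph $H(h,2)$ has a
vertex-transitive cellular orientable quadrangulation. Consequently
$$
\gamma(H(h,2))=1-\frac{h(h-1)}2+\frac{h(h-1)(h-2)(h-3)}{16}
=1+\frac14\binom h2\left(\binom{h-2}2-4\right).
$$
\end{theorem}

The proof in \cite{MU}, the only earlier one we know, distinguishes two cases
modulo $3$ and two modulo $16$. For $h\ge131$ it reduces the problem to a
permutation of $54$ or $62$ points, which is checked by computer for $20480$
patterns of quadratic characters. Seven smaller primes have computer-verified
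certificates. The proof below needs no subdivision into congruence classes, no
character sums and no computer. One construction serves for every $h$. Its
parameters exist by counting when $h>19$, and we write them down for $h=11$ and
$h=19$.

We keep the setting of \cite[Sections 2--3]{MU}, and reprove the little that we
need from it. Each bipartition class is identified with the group $\Gamma$ of
maps $z\mapsto az+c$ of $\F_h$ with square multiplier $a$, and adjacency is given
by a set $S\subseteq\Gamma$. The task is to find a permutation $\rho$ of $S$ that
is made of certain \emph{admissible quadruples} and has only one cycle. The
second requirement accounts for most of the length of \cite{MU}.

The new ingredient is the way the quadruples are grouped. In \cite{MU} they form
chains along which the multiplier varies. We hold the multiplier $a$ fixed, and
we put the same dilation $z\mapsto a^2z$ at both ends of the chain, together with
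one translation at each end. The assignments of such a chain always form just two
paths, from the translations by $\pm t$ to the translations by $\pm t'$, and $t$
and $t'$ can be chosen almost freely. One more chain takes up the surplus
translations. We place the chains end to end and close them up with a twist, so
that the two paths become one cycle, like the boundary of a M\"obius band.

We call these chains \emph{ladders}, after the repeating pieces of current graphs
\cite{Ringel1974,Sun2019}. Quadruples of translations with constant sum already
appear in \cite[Section 4]{MU}, and a parity condition similar to our (L3) is
used for cyclic groups in \cite[Section 5]{MUPisanski}. To order the ladders we
use the segment-reversal argument familiar from the Hamiltonicity theorems of Ore
\cite{Ore1960} and of Moon and Moser \cite{MoonMoser1963}.

Sections~\ref{sec:defs}--\ref{sec:rotation} describe the group model and the
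quadruples. Section~\ref{sec:ladders} constructs the ladders, and
Section~\ref{sec:ordering} orders them. Section~\ref{sec:assembly} gives the data
for $h=11,19$ and completes the proof. Section~\ref{sec:further} mentions what
remains open.

\section{Definitions and preliminaries}\label{sec:defs}

Fix a prime power $h>3$ with $h\equiv3\pmod8$, and write $h=4r+3$. Then $r$ is
even and $r\geq2$. The graph $H(h,2)$ has $|V|=h(h-1)$ vertices and
$|E|=h(h-1)(h-2)(h-3)/4$ edges. It is connected, since any two vertices in one
class have a common neighbor.

We use two standard facts about a connected graph \cite{MoharThomassen2001}. Its
minimum-genus orientable embeddings are cellular, and every rotation system
determines a cellular orientable embedding. As $H(h,2)$ is simple and bipartite
and has no vertex of degree one, its facial walks have length at least four.
There are thus at most $|E|/2$ faces, and Euler's formula yields
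\begin{equation}\label{eq:euler}
\gamma(H(h,2))\geq 1-\frac{|V|}2+\frac{|E|}4,
\end{equation}
with equality if there is an orientable quadrangulation. The right side is the
value in Theorem~\ref{thm:main}.

Let $Q$ be the group of nonzero squares in $\F_h$. Its order $2r+1$ is odd. Hence
squaring permutes $Q$, and $-1\notin Q$. For $t\neq0$ we call $\{t,-t\}$ a
\emph{sign pair}; each sign pair contains exactly one square. Let $\Gamma$ be the
group of maps $(a,c)\colon z\mapsto az+c$ with $a\in Q$ and $c\in\F_h$, so that
$$
(a,c)(a',c')=(aa',ac'+c),\qquad (a,c)^{-1}=(a^{-1},-a^{-1}c).
$$
We write $T(t)=(1,t)$ for a translation and $D(a)=(a,0)$ for a dilation.

Take $\F_h$ as the ground set of $H(h,2)$, and put $P=\{1,-1\}$. We have
$(a,c)P=\{x,y\}$ exactly when $c=(x+y)/2$ and $a=\pm(x-y)/2$. So each two-element
subset equals $gP$ for a unique $g\in\Gamma$, and we may write $A_g$ and $B_g$
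for $A_{gP}$ and $B_{gP}$.

\begin{definition}[Connection set]
Put
$$
S=\{s\in\Gamma\mid sP\cap P=\emptyset\}
 =\bigl\{(a,c)\in\Gamma\mid c\notin\{\pm(a+1),\pm(a-1)\}\bigr\}.
$$
\end{definition}

The first description shows that $S=S^{-1}$ and $1_\Gamma\notin S$. The neighbors
of $A_g$ are the vertices $B_{gs}$, and those of $B_g$ are the vertices $A_{gs}$,
for $s\in S$. Since $|\Gamma|$ is odd, $S$ is partitioned into two-element
\emph{inverse pairs} $[s]=\{s,s^{-1}\}$. To list them, let $R$ contain one
element from each of the $r$ pairs $\{a,a^{-1}\}$ in $Q\setminus\{1\}$, and for
$a\in Q$ put
$$
C_a=\F_h\setminus\{0,\pm(a+1),\pm(a-1)\}.
$$

\begin{proposition}[The inverse pairs]\label{prop:pairs}
The set $C_1=\F_h\setminus\{0,\pm2\}$ consists of $2r$ sign pairs, and $C_a$
consists of $2r-1$ sign pairs for each $a\in R$. Every inverse pair of $S$ occurs
exactly once in the following list.
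\begin{itemize}
\item[(a)] The pairs $[T(t)]$, one for each sign pair $\{t,-t\}\subseteq C_1$.
\item[(b)] For each $a\in R$, the pair $[D(a^2)]$ and the pairs $[(a,c)]$ with
$c\in C_a$.
\end{itemize}
\end{proposition}

\begin{proof}
For $a\in R$ we have $a\notin\{0,\pm1\}$, so the five values excluded from $C_a$
are distinct. This gives the counts. An inverse pair that does not consist of
translations has a unique member $(a,c)$ with $a\in R$, and it lies in $S$
exactly when $c\in C_a\cup\{0\}$. Finally, squaring permutes the pairs
$\{a,a^{-1}\}$, so as $a$ runs through $R$ the pairs $[D(a^2)]$ are the pairs
$[D(a)]$ in some order.
\end{proof}

\section{The \texorpdfstring{$\Gamma$}{Gamma}-invariant rotation system}
\label{sec:rotation}

This section restates the criterion of \cite[Section 3]{MU} in a notation suited
to ladders. Give the darts $A_g\to B_{gs}$ and $B_g\to A_{gs}$ the label $s$. If
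$\rho$ is a permutation of $S$ with a single cycle, we obtain a rotation system
by rotating the labels by $\rho$ at every $A_g$ and by $\rho^{-1}$ at every
$B_g$.

\begin{definition}[Admissible quadruples]
A quadruple $(x,y;u,v)$ of elements of $S$ is \emph{admissible} if
\begin{equation}\label{eq:closure}
xv^{-1}yu^{-1}=1_\Gamma.
\end{equation}
Its \emph{assignments} are
$$
x\mapsto u,\qquad y\mapsto v,\qquad x^{-1}\mapsto v^{-1},\qquad
y^{-1}\mapsto u^{-1}.
$$
\end{definition}

\begin{lemma}[Quadrangulation criterion]\label{lem:criterion}
Suppose that the assignments of some family of admissible quadruples together
form a permutation $\rho$ of $S$ with a single cycle. Then the rotation system of
$\rho$ is a vertex-transitive orientable quadrangulation of $H(h,2)$.
\end{lemma}

\begin{proof}
Reversing a dart inverts its label. So in a facial walk, the label after $s$ is
$\rho(s^{-1})$ if the walk has just reached an $A$-vertex, and
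$\rho^{-1}(s^{-1})$ if it has just reached a $B$-vertex. Start a facial walk at a
$B$-vertex. Its first label is one of $x,y,x^{-1},y^{-1}$ for some quadruple
$(x,y;u,v)$ of the family. Its labels then run cyclically through
$$
x,\ v^{-1},\ y,\ u^{-1}\qquad\text{or}\qquad x^{-1},\ u,\ y^{-1},\ v.
$$
By \eqref{eq:closure} and its inverse, any four consecutive labels have product
$1_\Gamma$. The walk therefore returns to its first dart after four steps, and
the face is a quadrilateral.

Left multiplication by an element of $\Gamma$ preserves labels and classes, so it
preserves every rotation. The exchange $A_g\leftrightarrow B_g$ preserves labels
and swaps the classes, so it reverses every rotation. All these maps are thus
automorphisms of the embedding, the exchange being orientation-reversing. They
generate a group $\Gamma\times\Z_2$ that is simply transitive on the vertices.
\end{proof}

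\section{Ladders of admissible quadruples}\label{sec:ladders}

\begin{definition}[Ladders]
A \emph{ladder} of length $n\geq1$ is an array
$$
\begin{pmatrix}x_0&x_1&\cdots&x_n\\ y_0&y_1&\cdots&y_n\end{pmatrix}
$$
of elements of $S$ with the following properties.
\begin{itemize}
\item[(L1)] The quadruple $(x_i,y_i;x_{i+1},y_{i+1})$ is admissible for
$0\leq i<n$.
\item[(L2)] We have $[x_n]=[y_0]$, and no other two positions give the same
inverse pair.
\item[(L3)] If $n$ is odd, then $x_n=y_0^{-1}$.
\end{itemize}
We call $[x_0]$ the \emph{entry pair}, $[y_n]$ the \emph{exit pair}, and the
other $2n-1$ inverse pairs the \emph{interior pairs}. The \emph{assignments} of
the ladder are those of the $n$ quadruples in (L1).
\end{definition}

The next lemma is all that we need to control the cycles of $\rho$.

\begin{lemma}[Two paths]\label{lem:paths}
The assignments of a ladder form two disjoint directed paths from the entry pair
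to the exit pair. The internal vertices of these paths are exactly the elements
of the interior pairs. If $x_n=y_0$, the paths run from $x_0$ to $y_n$ and from
$x_0^{-1}$ to $y_n^{-1}$.
\end{lemma}

\begin{proof}
By (L2), the assignments define a bijection from the union of the entry and
interior pairs onto the union of the interior and exit pairs. So they form two
paths from the entry pair to the exit pair, and possibly some cycles.

Each assignment moves one column to the right, and the only way to continue from
column $n$ is through $[x_n]=[y_0]$. Any cycle must therefore contain $y_0$ or
$y_0^{-1}$. Starting at $y_0$, we follow the bottom row to $y_n$, which is in the
exit pair. Starting at $y_0^{-1}$, we change rows at every step. After $n$ steps
we reach $y_n^{-1}$ if $n$ is even, and $x_n^{-1}=y_0$ if $n$ is odd. Hence both
$y_0$ and $y_0^{-1}$ lead to the exit pair, and there are no cycles.

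If $x_n=y_0$, the path from $x_0$ follows the top row and then the bottom row,
ending at $y_n$. The other path must then end at $y_n^{-1}$.
\end{proof}

\subsection{The multiplier ladders}

For each $a\in R$, one ladder will contain all the corresponding pairs in
Proposition~\ref{prop:pairs}(b). It rests on the two identities
\begin{align}
(a,c)(a,c')^{-1}&=T(c-c'),\label{eq:middle}\\
(a,c)\,D(a^2)^{-1}\,(a,-c)&=T\bigl((1-a^{-1})c\bigr),\label{eq:end}
\end{align}
which are immediate from the multiplication rule.

\begin{definition}[Compatibility]
We say that $a\in R$ and $t\in C_1$ are \emph{compatible} if
$t/(1-a^{-1})\in C_a$. Equivalently,
\begin{equation}\label{eq:compatible}
t\neq\pm(a-a^{-1})\qquad\text{and}\qquad t\neq\pm(a+a^{-1}-2).
\end{equation}
This depends only on $\{a,a^{-1}\}$ and the sign pair of $t$.
\end{definition}

\begin{construction}[Multiplier ladders]\label{con:multiplier}
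Let $t,t'\in C_1$ be compatible with $a\in R$, where $t'\neq\pm t$. Choose
representatives $c_1,\ldots,c_{2r-1}$ of the sign pairs in $C_a$, subject only to
$$
c_1=\frac{t}{1-a^{-1}},\qquad c_{2r-1}=\frac{-t'}{1-a^{-1}}.
$$
Put
$$
L_a(t,t')=
\begin{pmatrix}
T(t)&(a,c_1)&(a,c_2)&\cdots&(a,c_{2r-1})&D(a^2)\\
D(a^2)&(a,-c_1)&(a,-c_2)&\cdots&(a,-c_{2r-1})&T(t')
\end{pmatrix}.
$$
\end{construction}

\begin{proposition}\label{prop:multiplier}
The array $L_a(t,t')$ is a ladder. Its interior pairs are $[D(a^2)]$ and the
pairs $[(a,c)]$ with $c\in C_a$. Its paths run from $T(t)$ to $T(t')$ and from
$T(-t)$ to $T(-t')$.
\end{proposition}

\begin{proof}
For two consecutive columns with multiplier $a$, identity \eqref{eq:middle} turns
the left side of \eqref{eq:closure} into
$T(c_i+c_{i+1})\,T(-c_i-c_{i+1})=1_\Gamma$. For the first quadruple, write
\eqref{eq:closure} as $uy^{-1}v=x$; this is \eqref{eq:end} with $c=c_1$. For the
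last, write it as $yu^{-1}x=v$; this is \eqref{eq:end} with $c=-c_{2r-1}$. So
(L1) holds. Proposition~\ref{prop:pairs} shows that all elements of the array lie
in $S$ and that (L2) holds. The length $2r$ is even, so (L3) holds too.
Lemma~\ref{lem:paths} gives the ends of the paths.
\end{proof}

\subsection{The translation ladder}

Placed end to end, the $r$ multiplier ladders will use $r+1$ of the $2r$
inverse pairs of translations. The other $r-1$ will be the interior pairs of a
ladder of length $r/2$. This is where we need $r$ to be even.

\begin{lemma}[Translation ladder]\label{lem:translation}
There is a ladder of length $r/2$ that consists of translations.
\end{lemma}

\begin{proof}
Put $n=r/2$, and abbreviate $T(t)$ to $t$. An array of translations in $S$
satisfies (L1) exactly when all its columns have the same sum. Hence
$$
\begin{pmatrix}
2-e&b_1&\cdots&b_{n-1}&-e\\
e&2-b_1&\cdots&2-b_{n-1}&2+e
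\end{pmatrix}
$$
is a ladder provided that $e$, $2-e$, $2+e$ and all the $b_i$ and $2-b_i$ lie in
distinct sign pairs of $C_1$. For the first three, take any
$e\notin\{0,\pm1,\pm2,\pm4\}$.

Now choose $b_1,\ldots,b_{n-1}$ in turn. At step $i$, let $Z$ be the union of
$\{0,\pm2\}$ and the $2i+1$ sign pairs used so far. Then $|Z|=4i+5\leq2r+1$. The
sets $Z$ and $2-Z$ both contain $0$, so
$$
|Z\cup(2-Z)\cup\{1\}|\leq4r+2<h.
$$
Take $b_i$ outside this union. Then neither $b_i$ nor $2-b_i$ lies in $Z$, and
$b_i\neq\pm(2-b_i)$.
\end{proof}

\section{Ordering the ladders}\label{sec:ordering}

It remains to arrange the multipliers so that each is compatible with the
translations on either side of it.

\begin{definition}[Compatible orderings]
Let $L$ be a ladder of translations of length $r/2$. An \emph{ordering} for $L$
is a sequence
$$
t_0,\ a_1,\ t_1,\ a_2,\ \ldots,\ a_r,\ t_r
$$
in which $a_1,\ldots,a_r$ are the elements of $R$, and
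$[T(t_0)],\ldots,[T(t_r)]$ are the $r+1$ inverse pairs of translations in $S$
that are not interior to $L$. We require $[T(t_0)]$ to be the exit pair of $L$
and $[T(t_r)]$ to be its entry pair. The ordering is \emph{compatible} if every
two consecutive terms are compatible.
\end{definition}

\begin{lemma}[Few incompatibilities]\label{lem:few}
Each $a\in R$ is incompatible with at most two sign pairs of $C_1$, and each sign
pair of $C_1$ is incompatible with at most two elements of $R$.
\end{lemma}

\begin{proof}
The first claim is clear from \eqref{eq:compatible}. For the second, fix $t$, and
note that $b+b^{-1}$ determines $\{b,b^{-1}\}$. If $a-a^{-1}=\pm t$, then
$a^2+a^{-2}=t^2+2$. This determines $\{a^2,a^{-2}\}$, and hence $a\in R$, because
squaring is injective on $Q$. If $a+a^{-1}-2=\pm t$, then the left side is the
square $(a-1)^2/a$, so it is the unique square in $\{t,-t\}$. This again
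determines $a\in R$.
\end{proof}

\begin{proposition}\label{prop:ordering}
If $r>4$, then every ladder of translations of length $r/2$ has a compatible
ordering.
\end{proposition}

\begin{proof}
Choose an ordering with as few incompatible consecutive pairs as possible, and
suppose that it has one. Reading the sequence backwards if necessary, we may
assume that this pair is $a_i,t_i$. By Lemma~\ref{lem:few}, at most two indices
$j\in\{1,\ldots,r\}$ have $t_{j-1}$ incompatible with $a_i$, and at most two have
$a_j$ incompatible with $t_i$. Since $r>4$, some $j$ has neither property.

Reverse the segment $t_i,\ldots,t_{j-1}$ if $j>i$, and the segment
$a_j,\ldots,a_i$ if $j\leq i$. The sequence still alternates, and its ends have
not moved. The consecutive pairs $a_i,t_i$ and $a_j,t_{j-1}$ have been replaced
by the compatible pairs $a_i,t_{j-1}$ and $a_j,t_i$, and all others are
unchanged. This contradicts minimality.
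\end{proof}

\section{Exceptional primes and final assembly}\label{sec:assembly}

The only values with $r\leq4$ are $h=11$ and $h=19$, and for these we exhibit an
ordering.

\begin{proposition}[Existence of a compatible ordering]\label{prop:existence}
For every prime power $h>3$ with $h\equiv3\pmod8$, some ladder of translations of
length $r/2$ has a compatible ordering.
\end{proposition}

\begin{proof}
For $h>19$, apply Lemma~\ref{lem:translation} and
Proposition~\ref{prop:ordering}. Otherwise use the following data. We again write
$t$ for $T(t)$, and take the bold terms as the elements of $R$.
$$
\begin{array}{c|c|l}
h&L&t_0,\ \mathbf{a}_1,\ t_1,\ \ldots,\ \mathbf{a}_r,\ t_r\\ \hline
11&\begin{pmatrix}4&-1\\1&6\end{pmatrix}\rule{0pt}{22pt}
  &5,\ \mathbf5,\ 3,\ \mathbf3,\ 4\\[12pt]
19&\begin{pmatrix}4&8&-1\\1&-3&6\end{pmatrix}
  &6,\ \mathbf9,\ 7,\ \mathbf7,\ 9,\ \mathbf4,\ 5,\ \mathbf6,\ 4
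\end{array}
$$
All column sums are $5$, and (L2) and (L3) hold by inspection. The values
excluded by \eqref{eq:compatible} are
$$
\begin{array}{c|cc|cccc}
&\multicolumn{2}{c|}{h=11}&\multicolumn{4}{c}{h=19}\\
a&\mathbf5&\mathbf3&\mathbf9&\mathbf7&\mathbf4&\mathbf6\\
a^{-1}&9&4&17&11&5&16\\ \hline
\pm(a-a^{-1})&\pm4&\pm1&\pm8&\pm4&\pm1&\pm9\\
\pm(a+a^{-1}-2)&\pm1&\pm5&\pm5&\pm3&\pm7&\pm1
\end{array}
$$
so both orderings are compatible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a ladder $L$ and a compatible ordering $t_0,a_1,\ldots,a_r,t_r$ from
Proposition~\ref{prop:existence}. By Lemma~\ref{lem:paths}, the paths of $L$ run
from $[T(t_r)]$ to $[T(t_0)]$. After replacing $t_0$ by $-t_0$ if necessary, they
run from $T(t_r)$ to $T(-t_0)$ and from $T(-t_r)$ to $T(t_0)$. Now consider the
ladders
$$
L_{a_1}(t_0,t_1),\quad L_{a_2}(t_1,t_2),\quad\ldots,\quad
L_{a_r}(t_{r-1},t_r),\quad L.
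$$
By Proposition~\ref{prop:multiplier}, their $2r+2$ paths join up to form the
closed walk
$$
T(t_0)\leadsto T(t_1)\leadsto\cdots\leadsto T(t_r)\leadsto
T(-t_0)\leadsto T(-t_1)\leadsto\cdots\leadsto T(-t_r)\leadsto T(t_0),
$$
where each arrow stands for one path. By Propositions~\ref{prop:pairs}
and~\ref{prop:multiplier}, the pairs $[T(t_i)]$ and the interior pairs of these
ladders together list every inverse pair of $S$ exactly once. By
Lemma~\ref{lem:paths}, the closed walk therefore visits every element of $S$
exactly once. So the assignments of the ladders form a permutation $\rho$ of $S$
with a single cycle. Lemma~\ref{lem:criterion} gives a vertex-transitive
orientable quadrangulation, and equality holds in \eqref{eq:euler}.
\end{proof}

\begin{example}
For $h=11$, take $c_2=3$ in both $L_5(5,3)$ and $L_3(3,4)$. The resulting cycle
$\rho$ is read row by row below. Each row is one path without its last element.
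$$
\begin{array}{llllllll}
(1,5)&(5,9)&(5,3)&(5,10)&(3,0)&(5,2)&(5,8)&(5,1)\\
(1,3)&(3,10)&(3,3)&(3,5)&(9,0)&(3,1)&(3,8)&(3,6)\\
(1,4)&(1,10)&(1,1)\\
(1,6)&(9,4)&(9,6)&(9,2)&(4,0)&(9,7)&(9,5)&(9,9)\\
(1,8)&(4,7)&(4,10)&(4,9)&(5,0)&(4,4)&(4,1)&(4,2)\\
(1,7)
\end{array}
$$
This $36$-cycle embeds $H(11,2)$ as a quadrangulation of the surface of genus
$441$.
\end{example}

\section{Further directions}\label{sec:further}

Metzger and Ulrigg conjecture that $\gamma(H(n,2))$ is the Euler bound, rounded
up, for all $n\geq7$ \cite[Section 9]{MU}. Theorem~\ref{thm:main} adds the proper
prime powers $27,243,1331,\ldots$ to the known cases.

For prime powers $h\equiv7\pmod8$ the bound \eqref{eq:euler} is not an integer,
so no orientable quadrangulation exists. In our construction this obstruction
appears only in the translation ladder, since Construction~\ref{con:multiplier}
does not depend on the parity of $r$. It would be interesting to know whether the
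conjectured genus can be reached for these $h$ by keeping the multiplier ladders
and embedding the remaining translation edges with less symmetry.

\end{document}
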